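\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rational points on smooth projective varieties via two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poonen proved that over any number field, the problem of deciding whether
a variety has a rational point reduces to the case of smooth projective
geometrically integral varieties. We give a short proof.
It rests on an explicit family of intersections of two quadrics,
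for which the Hasse--Minkowski theorem does the work previously done by
the arithmetic of Ch\^atelet surfaces and Faltings' theorem.
\end{abstract}

\maketitle

\section{Statement of results}\label{S:statements}

By a $k$-variety we mean any separated $k$-scheme of finite type;
it may be nonreduced or disconnected.
An algorithm receives a variety as a finite list of affine charts and
gluing maps, and may take as long as it likes to halt.
Over a number field, ``smooth'' and ``regular'' are synonyms.
Our purpose is to give a short proof of the two theorems of
Poonen \cite[Theorems 1.1 and~1.3]{Poonen} stated in this section.

\begin{theorem}\label{T:algorithms}
Let $k$ be a number field for which the existence of a $k$-point on
smooth projective geometrically integral $k$-varieties
is algorithmically decidable. Then:
\begin{enumerate}
\item[(i)] The existence of a $k$-point is decidable for all $k$-varieties.
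\item[(ii)] Some algorithm lists $X(k)$ and halts whenever it is given
a $k$-variety $X$ with only finitely many $k$-points.
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item[(a)]
The proof in \cite{Poonen} starts from a Ch\^atelet surface with a
Brauer--Manin obstruction and places it in a family whose other rational
fibers have $k$-points. This uses the fibration method, thin sets,
the Hasse principle of Colliot-Th\'el\`ene, Sansuc and
Swinnerton-Dyer \cite{CTSSD}, and Faltings' theorem \cite{Faltings}
with a computable bound on the number of points.
We replace all of this by Section~\ref{S:quadrics}, which needs nothing
deeper than the Hasse--Minkowski theorem.
Like Poonen, we then resolve singularities.
\item[(b)]
For $k=\Q$, Viray \cite{Viray} made Poonen's family explicit.
She avoids Faltings' theorem by computing the rational points on two curves
of genus $1$, but still needs \cite{CTSSD}.
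\item[(c)]
When $k$ has a real place, part (i) can also be deduced from an argument of
R.~Robinson; see \cite[\S II.7]{Smorynski} and
\cite[Remark~1.2(c)]{Poonen}.
The proof below treats all number fields alike.
\item[(d)]
Recent preprints give a negative answer to Hilbert's tenth problem over
$\Q$ \cite{OpenAI,BB1} and over totally real number fields \cite{BB2}.
Theorem~\ref{T:algorithms} transfers such results to smooth projective
varieties; compare \cite[Corollary~1.2(5)]{BB1}.
We make no use of them.
\end{enumerate}
\end{remark}

As in \cite{Poonen}, the algorithms come from a geometric statement.

\begin{theorem}\label{T:cover}
For every number field $k$, projective $k$-variety $X$ and open subvariety
$U \subseteq X$, the set $U(k)$ is the image of $Y(k)$ under a morphism
$\pi\colon Y \to X$ from some smooth projective $k$-variety $Y$.
Such a pair $(Y,\pi)$ can be computed from $(k,X,U)$.
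\end{theorem}

The heart of the matter is to express the condition $t \ne 0$ by
homogeneous equations. For suitable constants $a,b,d \in k^\times$,
and for $t \in k$, let $W_t \subseteq \PP^5$ be given in the coordinates
$(x:y:z:w_1:w_2:w_3)$ by
\begin{equation}\label{E:W}
\begin{aligned}
x^2-dy^2 &= txz,\\
w_1^2-aw_2^2-bw_3^2+abz^2 &= x^2.
\end{aligned}
\end{equation}
Proposition~\ref{P:family} says that $W_t$ has a $k$-point exactly when
$t \ne 0$. Sections \ref{S:reductions}--\ref{S:algorithms} derive both
theorems from this. Section~\ref{S:function fields} is a supplement,
showing that the method also gives an unconditional result over
global function fields.

\begin{remark}
Both equations have precedents.
As we recall it, R.~Robinson's argument couples an equation of Pell type
with an inequality at a real place, and the general plan of \eqref{E:W}
should be credited to him.
Our second equation stands in for the inequality.
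The use of such an equation, together with the Hasse--Minkowski theorem,
to constrain $z$ at finitely many places is due to
J.~Robinson \cite{JRobinson}; see also \cite{PoonenAE}.
\end{remark}

\section{Notation}\label{S:notation}

Until Section~\ref{S:function fields}, $k$ is a number field,
with ring of integers $\OO_k$ and completions $k_v$.
A form is a homogeneous polynomial.
We use three classical theorems.
\begin{itemize}
\item \emph{Weak approximation} \cite[\S11]{OMeara}.
If $S$ is a finite set of places, then $k$ is dense in
$\prod_{v \in S} k_v$.
\item \emph{Hasse--Minkowski} \cite[\S66]{OMeara}.
A nondegenerate quadratic form over $k$ that represents $c \in k^\times$
over every $k_v$ represents $c$ over $k$.
\item \emph{Resolution of singularities} \cite{Hironaka}.
If $Z$ is a reduced projective $k$-variety, there is a smooth projective
$k$-variety $\tilde Z$ of the same dimension with a morphism
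$\tilde Z \to Z$ that is an isomorphism above the smooth locus of $Z$.
\end{itemize}

\section{Intersections of two quadrics}\label{S:quadrics}

We first choose the constants. Write $q(w):=w_1^2-aw_2^2-bw_3^2$.

\begin{lemma}\label{L:constants}
There are $a,b,d \in k^\times$ and a nonempty finite set $S$ of places
such that
\begin{enumerate}
\item[(i)] $q(w)+abz^2$ has no nontrivial zero over $k$;
\item[(ii)] $q$ has a nontrivial zero over $k_v$ for each $v \notin S$;
\item[(iii)] $d$ is a square in $k_v$ for each $v \in S$,
but is not a square in $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal ideal $\pp \nmid 2$ of $\OO_k$,
an element $a \in \OO_k$ that is a nonsquare modulo $\pp$,
and $b \in \pp-\pp^2$.
For $(r,s) \in k^2-\{(0,0)\}$, the element $r^2-as^2$ is nonzero and has
even valuation at $\pp$. This gives (i), because
\[
q(w)+abz^2=(w_1^2-aw_2^2)-b(w_3^2-az^2).
\]

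Put $m:=|N_{k/\Q}(ab)|$, and let $S$ consist of the archimedean places and
the places dividing $2m$. For $v \notin S$, the conic $q=0$ reduces to a
smooth conic over a finite field. The reduction has a point, which lifts by
Hensel's lemma. This gives (ii).

Take a prime number $\ell \nmid 2m$ unramified in $k$, and a positive
integer $d$ with $d \equiv 1 \pmod{8m}$ and $d \equiv \ell \pmod{\ell^2}$.
Then $d$ is a square in $\R$ and in $\Q_p$ for each $p \mid 2m$,
but has valuation $1$ at the places above $\ell$. This gives (iii).
\end{proof}

Fix such $a,b,d,S$, and define $W_t$ by \eqref{E:W}.

\begin{proposition}\label{P:family}
For $t \in k$, the variety $W_t$ has a $k$-point if and only if $t \ne 0$.
\end{proposition}

\begin{proof}
Let $t=0$. Since $d$ is not a square in $k$, the first equation forces
$x=y=0$. The second then forces $z=0$ and $w=0$,
by Lemma~\ref{L:constants}(i). Hence $W_0(k)=\emptyset$.

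Let $t \ne 0$. For any $y \in k$ we satisfy the first equation by setting
$x:=1$ and $z:=(1-dy^2)/t$. The second equation becomes
\[
q(w)=c(y), \qquad\text{where}\quad
c(y):=1-ab\left(\frac{1-dy^2}{t}\right)^{2}.
\]
For each $v \in S$, the polynomial $c$ takes the value $1$ at
$1/\sqrt{d} \in k_v$. Since $k_v^{\times 2}$ is open in $k_v$,
weak approximation provides $y \in k$ with $c(y) \in k_v^{\times 2}$
for all $v \in S$. In particular $c(y) \ne 0$.
For $v \in S$, the form $q$ represents $c(y)$ over $k_v$, with $w_2=w_3=0$.
For $v \notin S$, it is nondegenerate and isotropic over $k_v$,
so it represents every element of $k_v$.
By Hasse--Minkowski, $q(w)=c(y)$ has a solution $w \in k^3$.
\end{proof}

\begin{remark}
Over $\Q$, conditions (i)--(iii) also hold for $a=b=-1$, $d=17$ and
$S=\{2,\infty\}$. The family is then
\[
x^2-17y^2=txz, \qquad w_1^2+w_2^2+w_3^2+z^2=x^2.
\]
\end{remark}

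\begin{remark}
In any projective family with the property in Proposition~\ref{P:family},
compactness gives the fiber at $0$ a point over every $k_v$.
So a counterexample to the Hasse principle cannot be avoided.
The saving comes from allowing it to be geometrically reducible:
$W_0$ is a union of two conjugate quadrics meeting in a quadric without
$k$-points. In Poonen's family all rational fibers are smooth and
geometrically integral. We do not recover that refinement,
which neither theorem requires.
\end{remark}

\section{Reductions}\label{S:reductions}

\begin{lemma}\label{L:projective cover}
Let $X \subseteq \PP^n$ be a closed subvariety, and let $U \subseteq X$
be open. Then $U(k)$ is the image of $Z(k) \to X(k)$ for some closed
subvariety $Z \subseteq X \times \PP^5$.
\end{lemma}

\begin{proof}
If $g$ and $h$ are forms of positive degrees $i$ and $j$, then the zeros in
$\PP^n(k)$ of the form $g^{2j}-dh^{2i}$ are the common zeros of $g$ and $h$,
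since $d$ is not a square.
By iteration, the $k$-points of any closed subvariety of $\PP^n$ are the
zeros in $\PP^n(k)$ of a single form of positive degree.
(We allow the zero form.)
Let $F$ be such a form for the empty subvariety, and $G$ one for $X-U$.
Replacing them by powers, we may assume that $\deg F=\deg G$.

Define $Z \subseteq X \times \PP^5$ by the bihomogeneous equations
\[
F\cdot(x^2-dy^2)=G\cdot xz, \qquad q(w)+abz^2=x^2.
\]
At $P \in X(k)$ we have $F(P) \ne 0$, so the fiber of $Z$ above $P$ is
$W_t$ with $t=G(P)/F(P)$. By Proposition~\ref{P:family}, it has a $k$-point
if and only if $G(P) \ne 0$, that is, if and only if $P \in U(k)$.
\end{proof}

The next lemma is standard; a similar descent through singular loci
appears in \cite[\S7]{Poonen}. Because we apply it last, we never have to
check that any fiber is smooth.

\begin{lemma}\label{L:resolution}
For every projective $k$-variety $Z$ there is a morphism $Y \to Z$,
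surjective on $k$-points, with $Y$ smooth and projective and
$\dim Y \le \dim Z$.
\end{lemma}

\begin{proof}
Let $Z_0:=Z_{\mathrm{red}}$, and let $Z_{i+1}$ be the non-smooth locus of
$Z_i$ with its reduced structure.
A reduced variety in characteristic $0$ is generically smooth,
so the dimension drops at each step until $Z_i$ is empty.
Let $Y$ be the disjoint union of resolutions $\tilde Z_i$ of the
nonempty $Z_i$. Each $k$-point of $Z$ lies in the smooth locus of some
$Z_i$, and therefore lifts to a $k$-point of $\tilde Z_i$.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{T:cover}]
Take $Z$ from Lemma~\ref{L:projective cover} and $Y$ from
Lemma~\ref{L:resolution}, and let $\pi$ be the composition $Y \to Z \to X$.
\end{proof}

\begin{remark}\label{R:dimension}
The irreducible components of $Z$ on which $F$ vanishes identically have
no $k$-points and may be omitted. The $W_t$ are $3$-folds, so we get
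$\dim Y \le \dim X+3$. For curves this is one more than in
\cite[Remark~1.2(f)]{Poonen}.

If one grants Poonen's flat projective family of surfaces
$\mu\colon \calW \to \PP^1$ with $\mu(\calW(k))=\Aff^1(k)$
\cite[Proposition~6.2]{Poonen}, the same forms $F$ and $G$ give
$\dim Y \le \dim X+2$ for every $X$.
Pull $\calW$ back along $F/G\colon X-\{F=0\} \to \PP^1$,
and let $Z$ be the closure of the result in $X \times \calW$.
The added points lie above $F=0$, so none is rational,
and the image of $Z(k)$ is again $U(k)$.
Combined with Section~\ref{S:algorithms}, this answers
question~(i) of \cite[\S11]{Poonen} affirmatively.
\end{remark}

\section{Effectivity}\label{S:effectivity}

We use the usual algorithms for polynomial ideals over $k$ and $\kbar$
\cite{Seidenberg}. They compute reduced subschemes, irreducible components,
dimensions and non-smooth loci, and they test whether given formulas
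define mutually inverse morphisms.

\begin{proof}[Proof of computability in Theorem~\ref{T:cover}]
If $X$ is not supplied with a projective embedding, search for an
isomorphism with a closed subvariety of some $\PP^n$.
The proof of Lemma~\ref{L:constants} is a recipe for computing $a,b,d$
from $k$, and the proof of Lemma~\ref{L:projective cover} writes down
equations for $Z$. From these we compute the $Z_i$.

To resolve $Z_i$, enumerate the closed subvarieties
$\tilde Z_i \subseteq Z_i \times \PP^r$, for all $r$, together with the
morphisms from the smooth locus of $Z_i$ to $\tilde Z_i$.
Stop when $\tilde Z_i$ is smooth of the same dimension as $Z_i$ and the
morphism is inverse to the projection above the smooth locus.
These conditions can be tested, and the search ends because a resolution
exists.
\end{proof}

\section{Algorithms for rational points}\label{S:algorithms}

The two deductions below are those of \cite[\S9]{Poonen},
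where the second is compared with \cite{Kim}.

\begin{proof}[Proof of Theorem~\ref{T:algorithms}(i)]
It suffices to treat each affine chart $U$ of the given variety.
Apply Theorem~\ref{T:cover} to $U$ inside its projective closure.
The resulting $Y$ has a $k$-point if and only if $U$ does.
The irreducible components of $Y$ are smooth and projective,
and a smooth connected variety with a $k$-point is geometrically integral.
So we may discard the components that are not geometrically integral,
and run the assumed algorithm on the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:algorithms}(ii)]
Maintain a finite set $L \subseteq X(k)$, initially empty.
Use (i) to test whether the open subvariety $X-L$ has a $k$-point.
If it has none, output $L$. Otherwise find one by enumeration,
add it to $L$, and repeat. The procedure halts after $\#X(k)+1$ tests.
\end{proof}

This completes the proofs of Theorems \ref{T:algorithms} and~\ref{T:cover}.

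\section{Global function fields}\label{S:function fields}

Now let $k$ be a global function field of odd characteristic.
In \cite[\S10]{Poonen}, the following statement is obtained, with
``regular'' for ``smooth'', on the assumption that resolution of
singularities and the results of \cite{CTSSD} hold over $k$.
Neither assumption is needed.

\begin{theorem}\label{T:function fields}
The existence of a $k$-point on smooth projective geometrically integral
$k$-varieties is undecidable.
\end{theorem}

The family \eqref{E:W} takes the place of \cite{CTSSD}.
In place of resolution we use a Bertini argument with a base locus,
in the manner of \cite{KA}, over a base with finitely many rational points,
a device found in \cite{PoonenBM}.

\begin{lemma}\label{L:Bertini}
Let $H$ be a form of degree $e \ge 1$ on $\PP^n$, where $n \ge 1$.
Let $B \subseteq \PP^r$ be a smooth projective geometrically integral
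$k$-variety of dimension $n+1$ with $B(k)$ finite.
Then some smooth geometrically integral hypersurface
$Y \subseteq \PP^n \times B$ satisfies
\[
Y(k)=\{P \in \PP^n(k): H(P)=0\} \times B(k).
\]
\end{lemma}

\begin{proof}
Fix coordinate vectors $\beta_1,\dots,\beta_s \in k^{r+1}$ for the points
of $B(k)$. Let $\Lambda$ be the affine space of forms $\Phi$ of bidegree
$(e,s+1)$ on $\PP^n \times \PP^r$ with $\Phi(\,\cdot\,,\beta_i)=H$ for
all $i$. It is nonempty by interpolation.
For each $\Phi \in \Lambda(k)$, the zero scheme $Y$ of $\Phi$ in
$\PP^n \times B$ has the required $k$-points.

Work over $\kbar$, and call $\Phi$ singular at
$(P,\beta) \in \PP^n \times B$ if its restriction to $\PP^n \times B$
vanishes there to order at least $2$.
Choose a form $\lambda$ of degree $s$ on $\PP^r$ vanishing on
$B(k)-\{\beta\}$ but not at $\beta$.
If $\beta \notin B(k)$, we may add $\lambda\Psi$ to $\Phi$, for any $\Psi$
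of bidegree $(e,1)$, without leaving $\Lambda$.
Since $\OO(e,1)$ is very ample, singularity at $(P,\beta)$ has codimension
$2n+2$ in $\Lambda$; such points form a set of dimension $2n+1$.
If $\beta \in B(k)$, we may still use any $\Psi$ vanishing on
$\PP^n \times \{\beta\}$, and this changes the differential along $B$
arbitrarily. So singularity has codimension at least $n+1$;
such points form a set of dimension $n$.

Hence the $\Phi$ that are singular somewhere lie in a proper closed subset
of $\Lambda_\kbar$. As $k$ is infinite, some $\Phi \in \Lambda(k)$ avoids it.
Then $Y$ is a smooth ample divisor in $\PP^n \times B$.
It is geometrically connected by \cite[III.7.9]{Hartshorne},
and thus geometrically integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:function fields}]
Weak approximation and Hasse--Minkowski hold over $k$,
and so does Lemma~\ref{L:constants}.
Indeed, at some place take a unit $a$ with nonsquare residue and a
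uniformizer $b$; let $S$ be the set of places where $a$ or $b$ is not a
unit; and take $d$ close to $1$ at each $v \in S$ and of valuation $1$ at
one further place. Proposition~\ref{P:family} and
Lemma~\ref{L:projective cover} follow as before.
Given an affine $k$-variety $U$, we can therefore compute a projective
variety $Z \subseteq \PP^n$, with $n \ge 1$, having a $k$-point if and only
if $U$ does. As in the proof of Lemma~\ref{L:projective cover}, we can then
compute a form $H$ whose set of zeros in $\PP^n(k)$ is $Z(k)$.

Fix a nonconstant $\theta \in k$, and let $C$ be the smooth projective model
of $y^2=x(x^2-1)(x^2-\theta^2)$. This curve has a $k$-point,
has genus $2$, and is not isotrivial, since $\theta$ is a cross-ratio of
its branch points. A smooth non-isotrivial curve of genus at least $2$ has
only finitely many $k$-points \cite{Samuel}.
The finite set $C(k)$ does not depend on $U$, so it may be built into an
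algorithm. Apply Lemma~\ref{L:Bertini} with $B=C^{n+1}$, finding $\Phi$ by
search. The resulting $Y$ has a $k$-point if and only if $U$ does.
But no algorithm decides whether an affine $k$-variety has a $k$-point
\cite{Pheidas,Shlapentokh}.
\end{proof}

\section{Open questions}\label{S:questions}

\begin{enumerate}
\item[(i)] Does some family of \emph{surfaces} have the property in
Proposition~\ref{P:family} for an equally elementary reason?
\item[(ii)] Lemma~\ref{L:Bertini} does not produce a morphism from $Y$ to
the hypersurface $H=0$. Can Theorem~\ref{T:cover} be proved over global
function fields without resolution of singularities?
\end{enumerate}

\end{document}
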